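\documentclass[10pt, oneside, a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bV}{\mathbf{V}}

\begin{document}

\title{A Short Proof of Size Controllability of\\ Autocorrelation Robust Tests}
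\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
P\"otscher and Preinerstorfer gave a condition on the design under which a
finite critical value controls the size of an autocorrelation robust test over
all spectral densities. We derive their theorem, including exact size control,
from one inequality between trigonometric polynomials, and obtain an explicit
critical value along the way.
\end{abstract}

\section{Introduction}

The Wald-type tests of \cite{NW87} and \cite{A91} are meant to remain valid
when regression errors are autocorrelated. In finite samples they can
overreject severely, as can their fixed-bandwidth versions \citep{KV05};
\cite{PP16} exhibit common testing problems in which the size is one whatever
the critical value. The positive counterpart is due to \cite{PP18}, henceforth
PP. Their main result, Theorem 3.2, gives a checkable condition under which
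some critical value keeps the size at or below a prescribed level for all
spectral densities, and it specifies a range of levels that are attained
exactly. \cite{PP19} show that the condition is often necessary, and
\cite{PP24,PP25} apply the underlying theory to heteroskedasticity.

The only proof of the theorem known to us is the original one. It reduces size
control to a property of the singular limits of projected and rescaled
covariance matrices (Section 5 of PP), and then classifies these limits
(Proposition 6.1). The classification rests on the nine lemmata in Appendices C
and D of PP, which involve fundamental systems of difference equations,
recursions for difference operators, and Carath\'eodory's representation of
singular Toeplitz matrices.

We show that the classification can be dispensed with. The argument has three
steps:

\begin{enumerate}
\item The condition of PP says that two trigonometric polynomials, one of them
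matrix-valued, vanish to the same order at every frequency. Hence one dominates
a positive multiple of the other.

\item Integrating against the spectral density gives a lower bound for a
weighted sum of residual variances, uniformly in that density. A normal
variable is rarely much smaller in modulus than its standard deviation, and
size control follows with an explicit critical value.

\item A subsequence argument gives exact size control. It involves limiting
covariance matrices, but all we need to know about them is that they inherit
the lower bound.
\end{enumerate}

PP also have more general results, for arbitrary classes of spectral densities
and other test statistics. Their hypotheses are phrased in terms of the
classification. We recover these results too, by showing that the
classification amounts to a division of polynomials.

Several ingredients are taken from PP: the reduction by invariance, the
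subsequence arguments (cf.\ their Propositions 5.5 and 5.12), the use of zero
sets of polynomials to exclude atoms (their Lemma 5.19), and, in Section
\ref{general}, the filtered spectral measures. Whatever we use of these is
proved here, and no result of PP is invoked. Comparing Toeplitz forms by
integrating a pointwise inequality is classical, see \cite{GS58}. For
heteroskedastic errors, uniform bounds on the expectation of a sandwich
estimator go back at least to \cite{CJ87}.

Section \ref{frame} fixes the notation. Section \ref{main} states the main
theorem and the two lemmata behind it, and Section \ref{general} states the
general results. The proofs are in Appendices \ref{appA} and \ref{appB},
respectively. The main theorem does not depend on Section \ref{general} or
Appendix \ref{appB}.

\section{Framework}\label{frame}

Let $\mathbf{Y}=X\beta+\mathbf{U}$, where $X$ is a nonrandom $n\times k$ matrix
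of rank $k$, $1\le k<n$. The vector $\mathbf{U}$ is normal with mean zero and
covariance matrix $\sigma^2\Sigma(f)$, where $0<\sigma^2<\infty$ and
\[
\Sigma(f)=\int_{-\pi}^{\pi}\phi(\omega)\phi(\omega)^{*}f(\omega)\,d\omega,
\qquad
\phi(\omega)=(e^{\iota\omega},\ldots,e^{\iota n\omega})'.
\]
Here $\iota^2=-1$, and $f$ ranges over a nonempty subset $\fF$ of
$\fF_{\mathrm{all}}$, the set of even probability densities on $[-\pi,\pi]$.
For $a\in\R^n$ we have
\begin{equation}\label{spec}
a'\Sigma(f)a=\int_{-\pi}^{\pi}|a'\phi(\omega)|^2f(\omega)\,d\omega,
\end{equation}
so $\Sigma(f)$ is positive definite.

The null hypothesis is $R\beta=r$, with $R$ a $q\times k$ matrix of rank
$q\ge1$. Put $\fM_0=\{X\beta:R\beta=r\}$ and
$\fM_0^{lin}=\{X\beta:R\beta=0\}$. For a Borel function $T:\R^n\to\R$, the test
that rejects when $T\ge C$ has size
\[
s(C)=\sup_{\mu\in\fM_0}\ \sup_{0<\sigma^2<\infty}\ \sup_{f\in\fF}
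P_{\mu,\sigma^2\Sigma(f)}(T\ge C),
\]
where $P_{\mu,\Sigma}$ is the normal law with mean $\mu$ and covariance matrix
$\Sigma$.

Fix $\mu_0\in\fM_0$ and write $\tau(y)=T(\mu_0+y)$. Every statistic we consider
comes with a linear space $\cL$, $\fM_0^{lin}\subseteq\cL\subsetneq\R^n$, such
that
\begin{equation}\label{inv}
\tau(\delta y+l)=\tau(y)\qquad\text{for all }y\in\R^n,\ \delta\neq0,\ l\in\cL.
\end{equation}
Let $\Pi$ be the orthogonal projection onto $\cL^\perp$, let $\bZ$ be standard
normal in $\R^n$, and set
\[
M_f=\frac{\Pi\Sigma(f)^{1/2}}{(\tr\Pi\Sigma(f)\Pi)^{1/2}},
\qquad p(C,M)=\Pr(\tau(M\bZ)\ge C).
\]
By (\ref{inv}), $s(C)=\sup_{f\in\fF}p(C,M_f)$. Denote by $\cK$ the closure of
$\{M_f:f\in\fF\}$. Every $M\in\cK$ satisfies $\E\|M\bZ\|^2=1$, so $\cK$ is
compact. The column space $\spn(M)$ of $M\in\cK$ lies in $\cL^\perp$, and
$\spn(M_f)=\cL^\perp$.

\begin{definition}
Let $C^*$ be the supremum of the real numbers $C$ such that $\tau(M\bZ)=C$
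almost surely (a.s.) for some $M\in\cK$ with $\spn(M)\ne\cL^\perp$, where
$\sup\emptyset=-\infty$. Set $\alpha^*=\sup_{C>C^*}s(C)$.
\end{definition}

These are the constants of Lemma 5.11 and Proposition 5.12 in PP. [Up to
positive factors, the matrices $MM'$, $M\in\cK$, make up the closure of their
set of projected and normalized covariance matrices. The spaces
$\spn(M)\neq\cL^\perp$ therefore form their collection
$\mathbb{J}(\cL,\mathfrak{C}(\fF))$, and the law of $M\bZ$ is equivalent to
Lebesgue measure on $\spn(M)$.]

\begin{definition}
For $\gamma\in[0,\pi]$ and an integer $h\ge0$, let $E_{n,h}(\gamma)$ be the
$n\times2$ matrix with $t$-th row $(t^h\cos(t\gamma),t^h\sin(t\gamma))$. Let
$\rho(\gamma)$ be the smallest $h$ with
$\spn(E_{n,h}(\gamma))\not\subseteq\cL$, and abbreviate
$E(\gamma)=E_{n,\rho(\gamma)}(\gamma)$.
\end{definition}

The $h$-th derivative of $\phi$ at $\gamma$ is
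$\iota^hE_{n,h}(\gamma)(1,\iota)'$. Thus $\rho(\gamma)$ is the order to which
the trigonometric polynomial $\Pi\phi\not\equiv0$ vanishes at $\gamma$. In
particular, it is finite, and it is positive for only finitely many $\gamma$.
Taylor's formula gives
\begin{equation}\label{taylor}
\Pi\phi(\omega)=(\omega-\gamma)^{\rho(\gamma)}\psi_\gamma(\omega),
\qquad
\psi_\gamma(\gamma)=\frac{\iota^{\rho(\gamma)}}{\rho(\gamma)!}\,
\Pi E(\gamma)(1,\iota)'\ne0,
\end{equation}
with $\psi_\gamma$ continuous.

We write $\succeq$ for the Loewner order, $\|\cdot\|$ for the Euclidean norm
and the induced matrix norm, and $\lambda_{\cS}$ for Lebesgue measure on a
linear space $\cS$. We use the standard fact that a polynomial which vanishes
on a set of positive Lebesgue measure vanishes identically.

\section{Size control under arbitrary stationary autocorrelation: The main
result}\label{main}

Let $A=R(X'X)^{-1}X'$ have columns $a_1,\ldots,a_n$, let
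$\hat u(y)=y-X(X'X)^{-1}X'y$ be the residual vector, and put
$B(y)=A\diag(\hat u(y))$. Given weights $w(j,n)$, let $\mathcal{W}_n$ be the
$n\times n$ matrix with entries $w(i-j,n)$. In matrix form, the usual
lag-window estimator of the covariance matrix of $R\hat\beta=A\mathbf{Y}$ is
\[
\hat\Omega_w(y)=B(y)\mathcal{W}_nB(y)'.
\]

\begin{assumption}\label{AW}
The matrix $\mathcal{W}_n$ is nonrandom, symmetric, and positive definite.
\end{assumption}

Under this assumption $\hat\Omega_w(y)$ is singular exactly on
$\mathsf{B}=\{y\in\R^n:\rank B(y)<q\}$. The test statistic is
\begin{equation}\label{Tw}
T_w(y)=(Ay-r)'\hat\Omega_w^{-1}(y)(Ay-r)
\end{equation}
where the inverse exists, and $T_w(y)=0$ elsewhere. Since $AX=R$ and $\hat u$
vanishes on $\spn(X)$, we have $\tau(y)=(Ay)'\hat\Omega_w^{-1}(y)Ay$ off
$\mathsf{B}$. Moreover, (\ref{inv}) holds with $\cL=\fM_0^{lin}$, and this is
the space we always use for $T_w$.

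\subsection{The result on size control}

The following is Theorem 3.2 of PP, together with their supplement on smallest
critical values.\footnote{PP also list their Assumption 2, which amounts to
$\mathsf{B}\ne\R^n$ and is implied by (\ref{cond}). Indeed, it requires the
$a_t$ with $\hat u_t\not\equiv0$ to span $\R^q$, and for almost every $y$ all
of these $\hat u_t(y)$ are nonzero.}

\begin{theorem}\label{thm}
Let $T=T_w$ and $\fF=\fF_{\mathrm{all}}$. Suppose that Assumption \ref{AW}
holds and that
\begin{equation}\label{cond}
\spn(E(\gamma))\not\subseteq\mathsf{B}\qquad\text{for every }\gamma\in[0,\pi].
\end{equation}
Then the following holds for every $0<\alpha<1$:
\begin{enumerate}
\item There is a real number $C(\alpha)$ with $s(C(\alpha))\le\alpha$.
\item There is a smallest such number $C_\Diamond$, and $s(C_\Diamond)=\alpha$
whenever $\alpha\le\alpha^*$.
\end{enumerate}
If $\mathsf{B}=\spn(X)$, then (\ref{cond}) says that $\rank(X,E(\gamma))>k$ for
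every $\gamma\in[0,\pi]$.
\end{theorem}

\subsection{Two lemmata}

Extend $\hat u$ linearly to $\mathbb{C}^n$ and define
\[
G(x)=\sum_{t=1}^n|\hat u_t(x)|^2a_ta_t',\qquad x\in\mathbb{C}^n.
\]
For real $y$ this is $B(y)B(y)'$. Stationarity enters the proof of the theorem
only through the first lemma.

\begin{lemma}\label{key}
Under the assumptions of Theorem \ref{thm} there is a $c>0$ such that
\begin{equation}\label{pointwise}
G(\phi(\omega))\succeq c\,\|\Pi\phi(\omega)\|^2I_q
\qquad\text{for every }\omega\in[-\pi,\pi].
\end{equation}
For any such $c$ we have $\E G(M\bZ)\succeq cI_q$ for every $M\in\cK$.
\end{lemma}

The second lemma leads from size control to exact size control.

\begin{lemma}\label{exact}
Let $T$, $\cL$, and $\fF$ be as in Section \ref{frame}. Suppose there are
polynomials $Q_1,Q_2$ such that $\tau$ equals $Q_1/Q_2$ on $\{Q_2\ne0\}$ and is
not constant there, and such that $Q_2(M\bZ)\ne0$ a.s.\ for every $M\in\cK$.
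Let $0<\alpha<1$, and suppose that $s(C)\le\alpha$ for some real $C$. Then
there is a smallest such number $C_\Diamond$. It satisfies $C_\Diamond\ge C^*$,
and $s(C_\Diamond)=\alpha$ whenever $\alpha\le\alpha^*$.
\end{lemma}

\begin{remark}
\emph{(An explicit critical value)} Let $\lambda_{\min}$ be the smallest
eigenvalue of $\mathcal{W}_n$. We prove Part 1 of the theorem with
\begin{equation}\label{cv}
C(\alpha)=\frac{\|A\|^2}{c\,\lambda_{\min}}\Bigl(1+\frac n\alpha\Bigr)^2.
\end{equation}
In particular, $s(C)=O(C^{-1/2})$ as $C\to\infty$. The best $c$ in
(\ref{pointwise}) is an infimum over a single frequency. The value (\ref{cv})
is conservative, and is not meant to replace a numerical determination of
$C_\Diamond$.
\end{remark}

\section{Size control for other classes of spectral densities and test
statistics: General results}\label{general}

We return to general $T$, $\cL$, and $\fF$ as in Section \ref{frame}.

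\subsection{The column spaces of the elements of $\cK$}

Define the real polynomial
\[
\Delta(z)=\prod_{\gamma\in(-\pi,\pi]}(1-e^{-\iota\gamma}z)^{\rho(|\gamma|)},
\]
and let $d$ be its degree. For $f\in\fF$ let $\mathsf{m}_f$ be the symmetric
probability measure on $[-\pi,\pi]$ with density proportional to
$|\Delta(e^{\iota\omega})|^2f(\omega)$. The collection $\mathbb{S}(\fF,\cL)$
defined next is that of Definition 6.4 in PP.

\begin{definition}
Let $\mathbb{S}(\fF,\cL)$ consist of the sets
$\Gamma=\operatorname{supp}(\mathsf{m})\cap[0,\pi]$ such that $\mathsf{m}$ is a
weak limit of measures $\mathsf{m}_{f_j}$, $f_j\in\fF$, and
$\{e^{\pm\iota\gamma}:\gamma\in\Gamma\}$ has fewer than $n-d$ elements. For any
$\Gamma\subseteq[0,\pi]$ let $\mathcal{T}_\Gamma$ be the space spanned by the
columns of all $E(\gamma)$, $\gamma\in\Gamma$, and put
$\cS_\Gamma=\Pi\mathcal{T}_\Gamma$.
\end{definition}

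The classification mentioned in the Introduction (Part 2 of Proposition 6.1 in
PP) reads as follows.

\begin{proposition}\label{class}
A proper subspace of $\cL^\perp$ equals $\spn(M)$ for some $M\in\cK$ if and
only if it equals $\cS_\Gamma$ for some $\Gamma\in\mathbb{S}(\fF,\cL)$.
\end{proposition}

\subsection{Consequences for size control}

\begin{theorem}\label{gen}
Suppose that $\tau$ is continuous outside a closed set $N$.
\begin{enumerate}
\item Assume that $\lambda_{\cS_\Gamma}(N)=0$ for every
$\Gamma\in\mathbb{S}(\fF,\cL)$ with $\cS_\Gamma\ne\cL^\perp$. Then for every
$0<\alpha<1$ there is a real number $C(\alpha)$ with $s(C(\alpha))\le\alpha$.
\item Let $N$ be a finite or countable union of zero sets of polynomials (e.g.,
of affine subspaces). Then $\lambda_{\cS_\Gamma}(N)=0$ is equivalent to
$\cS_\Gamma\not\subseteq N$. In particular, Part 1 applies if
$\spn(\Pi E(\gamma))\not\subseteq N$ for every
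$\gamma\in\bigcup\mathbb{S}(\fF,\cL)$.
\end{enumerate}
If $N+\cL=N$, the relations $\lambda_{\cS_\Gamma}(N)=0$ and
$\cS_\Gamma\not\subseteq N$ are equivalent to the same relations for
$\mathcal{T}_\Gamma$.
\end{theorem}

With $N=N^\dag-\mu_0$ in the notation of PP, this is their Theorem 6.2. Their
Theorem 6.5 is the special case where $\cL=\fM_0^{lin}$ and the exceptional set
is invariant under addition of elements of $\spn(X)$.

The weighted Eicker statistic $T_{E,\mathsf{W}}$ is defined as in (\ref{Tw}),
with $\hat\Omega_w(y)$ replaced by
$\hat\Omega_{E}(y)=A(\hat K(y)\bullet\mathsf{W})A'$. Here $\bullet$ is the
entrywise product, $\mathsf{W}$ is symmetric and nonnegative definite with unit
diagonal, and
$\hat K_{ij}(y)=n^{-1}\sum_{t=|i-j|+1}^n\hat u_t(y)\hat u_{t-|i-j|}(y)$. The
next corollary contains Theorems 3.8 and 6.6 of PP.

\begin{corollary}\label{cor}
Let $\cL=\fM_0^{lin}$. Let either $T=T_w$ and $N=\mathsf{B}\ne\R^n$, with
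Assumption \ref{AW} satisfied, or $T=T_{E,\mathsf{W}}$ and $N=\spn(X)$. If
$\mathcal{T}_\Gamma\not\subseteq N$ for every $\Gamma\in\mathbb{S}(\fF,\cL)$,
then Parts 1 and 2 of Theorem \ref{thm} hold for $T$ and $\fF$. This is so, in
particular, if $\spn(E(\gamma))\not\subseteq N$ for every
$\gamma\in\bigcup\mathbb{S}(\fF,\cL)$.
\end{corollary}

\appendix

\section{Appendix: Proofs for Section \ref{main}}\label{appA}

\textbf{Proof of Lemma \ref{key}:} The matrix $G(x)$ is positive definite if
and only if the $a_t$ with $\hat u_t(x)\ne0$ span $\R^q$; for real $x$ this
means $x\notin\mathsf{B}$. Also $G(\Pi x)=G(x)$, because $\cL\subseteq\spn(X)$,
and $G(\delta x)=|\delta|^2G(x)$ for $\delta\in\mathbb{C}$.

Fix $\gamma\in[0,\pi]$ and let $y_1,y_2$ be the columns of $E(\gamma)$. By
(\ref{cond}), some real linear combination $y$ of them lies outside
$\mathsf{B}$. As $\hat u_t(y)\ne0$ implies $\hat u_t(y_1+\iota y_2)\ne0$, the
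matrix $G(y_1+\iota y_2)$ is positive definite. By (\ref{taylor}), so is
$G(\psi_\gamma(\gamma))$. Continuity now gives a $c_\gamma>0$ with
\[
G(\psi_\gamma(\omega))\succeq c_\gamma\|\psi_\gamma(\omega)\|^2I_q
\]
for all $\omega$ in a neighborhood of $\gamma$. Multiplying by
$(\omega-\gamma)^{2\rho(\gamma)}$, we obtain (\ref{pointwise}) on that
neighborhood with $c=c_\gamma$. Finitely many such neighborhoods cover
$[0,\pi]$, and both sides of (\ref{pointwise}) are even in $\omega$. This
proves (\ref{pointwise}).

By (\ref{spec}) and (\ref{pointwise}),
\[
\E G(M_f\bZ)=\frac{\int G(\phi(\omega))f(\omega)\,d\omega}
{\int\|\Pi\phi(\omega)\|^2f(\omega)\,d\omega}\succeq cI_q.
\]
The inequality extends to $\cK$ because $\E G(M\bZ)$ is a polynomial in the
entries of $M$. $\blacksquare$

\medskip\noindent
\textbf{Proof of Lemma \ref{exact}:} We first locate the atoms. Suppose that
$\Pr(\tau(M\bZ)=C)>0$, where $M\in\cK$. The polynomial
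$z\mapsto(Q_1-CQ_2)(Mz)$ then vanishes on a set of positive measure, hence
identically, and so $\tau(M\bZ)=C$ a.s. If $\spn(M)$ were $\cL^\perp$, then
(\ref{inv}) would give $\tau=C$ almost everywhere on $\R^n$, and by continuity
everywhere on $\{Q_2\ne0\}$, which is excluded. Thus $\spn(M)\ne\cL^\perp$ and
$C\le C^*$. In particular, $\tau(M_f\bZ)$ has no atoms.

Next, if $M_j\to M$ in $\cK$, then $\tau(M_j\bZ)\to\tau(M\bZ)$ a.s., because
$\tau$ is continuous on the open set $\{Q_2\ne0\}$. Therefore
\begin{equation}\label{conv}
p(C_j,M_j)\to p(C,M)\quad\text{if $C_j\to C$ and $C$ is not an atom of }
\tau(M\bZ).
\end{equation}

Since $\tau(M_f\bZ)$ has no atoms, each set $\{C:p(C,M_f)\le\alpha\}$ is a
closed half-line. The intersection of these sets is $\{C:s(C)\le\alpha\}$. It
is nonempty by assumption, and so has the form $[C_\Diamond,\infty)$. If some
$\tau(M\bZ)$ were a.s.\ equal to a constant larger than $C_\Diamond$, then
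$M_{f_j}\to M$ would give $p(C_\Diamond,M_{f_j})\to1>\alpha$ by (\ref{conv}).
Hence $C_\Diamond\ge C^*$.

Now let $\alpha\le\alpha^*$. We must show that $s(C_\Diamond)\ge\alpha$. If
$C_\Diamond=C^*$, monotonicity of $s$ gives
$s(C_\Diamond)\ge\alpha^*\ge\alpha$. If $C_\Diamond>C^*$, choose $f_j\in\fF$
with $p(C_\Diamond-1/j,M_{f_j})>\alpha$, and pass to a subsequence along which
$M_{f_j}\to M\in\cK$. As $C_\Diamond$ is not an atom of $\tau(M\bZ)$, two
applications of (\ref{conv}) yield
\[
s(C_\Diamond)\ge\lim p(C_\Diamond,M_{f_j})=p(C_\Diamond,M)
=\lim p(C_\Diamond-1/j,M_{f_j})\ge\alpha.\quad\blacksquare
\]

\medskip\noindent
\textbf{Proof of Theorem \ref{thm}:} 1. Fix $M\in\cK$ and put $\bV=M\bZ$,
$\sigma_t^2=\E\hat u_t(\bV)^2$, and $J=\{t:\sigma_t>0\}$. Lemma \ref{key} says
that $\sum_{t\in J}\sigma_t^2a_ta_t'\succeq cI_q$; in particular, $J$ is
nonempty. For $t\in J$ the variable $\xi_t=\hat u_t(\bV)/\sigma_t$ is standard
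normal, so $\xi=\min_{t\in J}|\xi_t|$ is a.s.\ positive. We have
\[
\hat\Omega_w(\bV)\succeq\lambda_{\min}G(\bV)
\succeq\lambda_{\min}\,\xi^2\sum_{t\in J}\sigma_t^2a_ta_t'
\succeq c\,\lambda_{\min}\,\xi^2I_q.
\]
Consequently, a.s.,
\begin{equation}\label{bound}
\det\hat\Omega_w(\bV)\ne0\qquad\text{and}\qquad
\tau(\bV)\le\frac{\|A\|^2}{c\,\lambda_{\min}}\cdot\frac{\|\bV\|^2}{\xi^2}.
\end{equation}
With $C(\alpha)$ as in (\ref{cv}), it follows that
\[
p(C(\alpha),M)\le\sum_{t\in J}\Pr\bigl(\|\bV\|\ge(1+n/\alpha)|\xi_t|\bigr).
\]
By joint normality we can write $\bV=b_t\xi_t+\bV_t$, where $b_t\in\R^n$ and
$\bV_t$ is independent of $\xi_t$. Then
$\|b_t\|^2+\E\|\bV_t\|^2=\E\|\bV\|^2=1$, so that
$\|\bV\|\le|\xi_t|+\|\bV_t\|$ and $\E\|\bV_t\|\le1$. Since the density of
$|\xi_t|$ is bounded by one, the $t$-th summand is at most
\[
\Pr\bigl(|\xi_t|\le(\alpha/n)\|\bV_t\|\bigr)
\le(\alpha/n)\,\E\|\bV_t\|\le\alpha/n.
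\]
Hence $p(C(\alpha),M)\le\alpha$ for every $M\in\cK$, and
$s(C(\alpha))\le\alpha$.

2. Apply Lemma \ref{exact} with
$Q_1(y)=(Ay)'\operatorname{adj}(\hat\Omega_w(y))Ay$ and
$Q_2(y)=\det\hat\Omega_w(y)$. By (\ref{bound}), $Q_2(M\bZ)\ne0$ a.s.\ for every
$M\in\cK$. If $Q_2(y)\ne0$, then $Q_2(y+X\eta)\ne0$ for all $\eta\in\R^k$, and
\begin{equation}\label{nonconst}
\tau(y+X\eta)=(Ay+R\eta)'\hat\Omega_w^{-1}(y)(Ay+R\eta)
\end{equation}
is unbounded in $\eta$. So $\tau$ is not constant on $\{Q_2\ne0\}$.

The last sentence of the theorem holds because $\rank(X)=k$. $\blacksquare$

\section{Appendix: Proofs for Section \ref{general}}\label{appB}

\textbf{Proof of Proposition \ref{class}:} Let
$g(z)=\Pi(1,z,\ldots,z^{n-1})'$, so that
$\Pi\phi(\omega)=e^{\iota\omega}g(e^{\iota\omega})$. For $\gamma\in[0,\pi]$,
(\ref{taylor}) shows that $g$ vanishes to order $\rho(\gamma)$ at
$e^{\iota\gamma}$. Having real coefficients, it does so at $e^{-\iota\gamma}$
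as well. Hence
\[
g(z)=\Delta(z)v(z),
\]
where $v$ is a vector of real polynomials of degree less than $n-d$. Set
$z=e^{\iota\omega}$, divide by $(\omega-\gamma)^{\rho(\gamma)}$, and let
$\omega\to\gamma$. By (\ref{taylor}), $v(e^{\iota\gamma})$ is a nonzero
multiple of $\Pi E(\gamma)(1,\iota)'$. Thus $v$ has no zero on the unit circle,
and for $a\in\R^n$
\begin{equation}\label{zero}
a'v(e^{\pm\iota\gamma})=0\quad\Longleftrightarrow\quad a'\Pi E(\gamma)=0.
\end{equation}

Consider pairs $(M,\mathsf{m})$ such that, for one sequence $f_j\in\fF$, we
have $M_{f_j}\to M$ and $\mathsf{m}_{f_j}\to\mathsf{m}$ weakly. By compactness,
every $M\in\cK$ and every weak limit $\mathsf{m}$ occurs in such a pair. For
$a\in\R^n$,
\[
\|M'a\|^2=\frac{\int|a'v(e^{\iota\omega})|^2\,d\mathsf{m}(\omega)}
{\int\|v(e^{\iota\omega})\|^2\,d\mathsf{m}(\omega)}.
\]
Indeed, this holds for $(M_f,\mathsf{m}_f)$ by (\ref{spec}), and it passes to
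the limit because the integrands are continuous and the second one is positive.
Put $\Gamma=\operatorname{supp}(\mathsf{m})\cap[0,\pi]$. Since $\mathsf{m}$ is
symmetric, (\ref{zero}) shows that $M'a=0$ if and only if $a\perp\cS_\Gamma$.
That is, $\spn(M)=\cS_\Gamma$.

It remains to show that $\Gamma\in\mathbb{S}(\fF,\cL)$ if
$\cS_\Gamma\ne\cL^\perp$. Take a nonzero $a\in\cL^\perp$ orthogonal to
$\cS_\Gamma$. The coefficients of $a'g$ are the coordinates of $a$, so $a'v$ is
a nonzero polynomial of degree less than $n-d$. By (\ref{zero}) it vanishes at
all points $e^{\pm\iota\gamma}$, $\gamma\in\Gamma$. There are therefore fewer
than $n-d$ of them. $\blacksquare$

\medskip\noindent
\textbf{Proof of Theorem \ref{gen}:} 1. Otherwise there are $f_j\in\fF$ with
$p(j,M_{f_j})>\alpha$, and $M_{f_j}\to M\in\cK$ along a subsequence. This is
impossible if $\tau(M_{f_j}\bZ)$ converges in distribution to the real-valued
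variable $\tau(M\bZ)$ along that subsequence, which we now verify. If
$\spn(M)=\cL^\perp$, the normal densities of $M_{f_j}\bZ$ on $\cL^\perp$
converge pointwise to that of $M\bZ$, and Scheff\'e's lemma gives convergence
in total variation. If $\spn(M)\ne\cL^\perp$, then $M\bZ\notin N$ a.s.\ by
Proposition \ref{class} and the hypothesis, so that
$\tau(M_{f_j}\bZ)\to\tau(M\bZ)$ a.s.

2. If $\cS_\Gamma\not\subseteq N$, none of the polynomials vanishes identically
on $\cS_\Gamma$, and so each zero set is $\lambda_{\cS_\Gamma}$-null. The
converse is clear. The sufficient condition follows because every
$\Gamma\in\mathbb{S}(\fF,\cL)$ is nonempty and
$\spn(\Pi E(\gamma))\subseteq\cS_\Gamma$ for $\gamma\in\Gamma$.

Finally, if $N+\cL=N$, then $N\cap\mathcal{T}_\Gamma$ is the preimage of
$N\cap\cS_\Gamma$ under the linear surjection
$\Pi:\mathcal{T}_\Gamma\to\cS_\Gamma$. This gives the last claim.
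$\blacksquare$

\medskip\noindent
\textbf{Proof of Corollary \ref{cor}:} We first check that $\hat\Omega_E(y)$ is
singular exactly on $\spn(X)$. It vanishes there. If $\hat u(y)\ne0$, then
$\hat K(y)$ is a positive multiple of $\Sigma(f)$ with $f$ proportional to
$|\hat u(y)'\phi|^2$, so $\hat K(y)\succeq\varepsilon I_n$ for some
$\varepsilon>0$. An entrywise product of nonnegative definite matrices is
nonnegative definite (Schur's product theorem). Hence
$\hat K(y)\bullet\mathsf{W}\succeq\varepsilon I_n\bullet\mathsf{W}
=\varepsilon I_n$, and $\hat\Omega_E(y)$ is positive definite as $A$ has rank
$q$.

In both cases, then, (\ref{inv}) holds, $N$ is the zero set of the determinant
$Q_2$ of the covariance estimator, and $\tau=Q_1/Q_2$ off $N$ as in the proof
of Theorem \ref{thm}. By (\ref{nonconst}), which holds equally for
$\hat\Omega_E$, the function $\tau$ is not constant there. Since
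$N+\cL=N\ne\R^n$, the set $N$ contains neither $\cL^\perp$ nor any $\cS_\Gamma$
with $\Gamma\in\mathbb{S}(\fF,\cL)$. Theorem \ref{gen} now gives Part 1. By
Proposition \ref{class}, $z\mapsto Q_2(Mz)$ is a nonzero polynomial for every
$M\in\cK$, and Lemma \ref{exact} gives Part 2. $\blacksquare$

\end{document}
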